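\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,centernot,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\notarrow}{\centernot\longrightarrow}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of the Conlon--Fox theorem\\ in Euclidean Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K \subset \E^n$ be a set whose distances all lie between $1$ and $R-1$, where $R>2$. Conlon and Fox showed that if $|K| > 10^{4n}\log_2 R$, then $\E^n$ has a red/blue-coloring with no two red points at distance one and no blue copy of $K$. We give a short, self-contained proof which needs neither a decomposition into cells nor a bound on sign patterns. A closer analysis of the same coloring shows that $(3+o(1))^n \log_2 R$ points suffice, improving the bound $(6.79+o(1))^n \log_2 R$ of Currier, Mody, Xie and Zhang.
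\end{abstract}

\section{Introduction}

Write $\E^n$ for $\mathbb{R}^n$ with its usual metric and $\ell_m$ for $m$ collinear points spaced one unit apart. A \emph{copy} of a set $K \subset \E^n$ is its image under an isometry of $\E^n$. This note concerns a question going back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS}.

\begin{question}
Given $K \subset \E^n$, can one color $\E^n$ red and blue so that no copy of $\ell_2$ is red and no copy of $K$ is blue?
\end{question}

We write $\E^n \notarrow (\ell_2,K)$ if such a coloring exists and $\E^n \longrightarrow (\ell_2,K)$ if it does not. In the plane, the relation $\E^2 \longrightarrow (\ell_2,\ell_m)$ was proved for $m=4$ in~\cite{EGMRSS}, for $m=5$ by Tsaturian~\cite{Tsat} and for $m=7$ by Hoff, Hu and Liu~\cite{HHL}. In high dimensions, Szlam~\cite{Sz} deduced from the Frankl--Wilson theorem~\cite{FW} that $\E^n \longrightarrow (\ell_2,K)$ whenever $|K| \leq 2^{cn}$, for an absolute constant $c>0$.

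Conlon and Fox~\cite{CF} proved the following partial converse. Call a set \emph{$t$-separated} when no two of its points are closer than $t$, and let $\log$ stand for the binary logarithm.

\begin{theorem}[Conlon--Fox] \label{thm:main}
Let $R>2$ and let $K \subset \E^n$ be $1$-separated, with diameter at most $R-1$. If $|K| > 10^{4n}\log R$, then $\E^n \notarrow (\ell_2,K)$.
\end{theorem}

Taking $K=\ell_m$ and $R=m$, it follows that the least $m$ with $\E^n \notarrow (\ell_2,\ell_m)$ is exponential in $n$.

The proof in~\cite{CF} takes the Voronoi decomposition of a torus with respect to a maximal separated set, samples cells at random and deletes those which conflict. It then bounds the number of cells and of their facets, and applies the Milnor--Thom theorem to count the ways in which a copy of $K$ can meet the cells. Currier, Mody, Xie and Zhang~\cite{CMXZ} lowered the threshold to $(6.79+o(1))^n \log R$, and to $(5+o(1))^n$ for lines. They keep the cells and the Milnor--Thom theorem and add efficient lattice coverings, Suen's inequality and the Kabatiansky--Levenshtein bound.

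Our proof uses none of these tools. We take a random sequence of points in a torus and apply a single rule:
\begin{center}
\emph{$x$ is red if the first term within distance $3/2$ of $x$ is within distance $1/2$ of $x$.}
\end{center}
The triangle inequality excludes a red $\ell_2$. The probability that a small ball is entirely red is at least a ratio of two volumes, and having whole red balls lets us reduce to finitely many copies of $K$ just by rounding matrix entries. The full proof is in Section~\ref{sec:proof}. In Section~\ref{sec:conc}, which is not needed for Theorem~\ref{thm:main}, we show that the same coloring works once $|K| > (3+o(1))^n \log R$.

The ingredients have earlier sources. From~\cite{CF} we retain the plan of using a periodic random coloring, passing to a well-separated subset of $K$ and taking a union bound. The rule above, with general radii, comes from the theory of metric embeddings. It is the fragmentation step of Naor and Tao~\cite{NT}, which descends from the random partitions of Calinescu, Karloff and Rabani~\cite{CKR} and Mendel and Naor~\cite{MN}. Leaving a margin so that only a finite net need be checked is standard in covering problems, and is used by Prosanov~\cite{Pro} and Davies~\cite{Dav} to bound the chromatic number of $\E^n$. Davies also builds his unit-distance-free set from random periodic centers, though by a different rule.

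\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

We will color the torus $\T = \mathbb{R}^n/2R\mathbb{Z}^n$ and give each point of $\E^n$ the color of its image, which we denote by the same letter. Let
\[
d(x,y) = \min_{z \in \mathbb{Z}^n} |x-y-2Rz|
\]
be the distance in $\T$ and $B(x,r)$ the open ball of radius $r$ about $x$. If $|x-y| \leq R$, then $d(x,y)=|x-y|$, so copies of $\ell_2$ and of $K$ keep their distances in $\T$. Balls of radius at most $R$ also keep their Euclidean volume. We may assume that $0 \in K$, so that $|k| \leq R-1$ for all $k \in K$.

\begin{lemma} \label{lem:sep}
$K$ has a $7/2$-separated subset $K'$ with $|K'| \geq 8^{-n}|K|$.
\end{lemma}

\begin{proof}
Take $K'$ to be a maximal $7/2$-separated subset of $K$. The open balls of radius $1/2$ about the points of $K$ are disjoint and, by maximality, are covered by the balls of radius $4$ about the points of $K'$. Comparing volumes gives $2^{-n}|K| \leq 4^n |K'|$.
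\end{proof}

\begin{lemma} \label{lem:net}
For $0<\eps \leq 1/4$, there is a set $\F$ of at most $(3nR^2/\eps)^{n^2+n}$ isometries of $\E^n$ with the following property: for every isometry $g$, some $f \in \F$ satisfies $d(f(k),g(k)) \leq \eps$ for all $k \in K$.
\end{lemma}

\begin{proof}
By periodicity, we need only consider isometries $x \mapsto Ax+b$ with $A$ orthogonal and $b \in [-R,R]^n$. All $n^2+n$ entries of $A$ and $b$ then lie in $[-R,R]$. Cut this range into at most $3nR^2/\eps$ intervals of length at most $\delta = \eps/(nR)$. Call two such isometries equivalent if their corresponding entries lie in the same intervals, and let $\F$ contain one member of each class. If $Ax+b$ and $A'x+b'$ are equivalent and $k \in K$, then, by the Cauchy--Schwarz inequality,
\[
|(A-A')k + (b-b')| \leq n\delta|k| + \sqrt{n}\,\delta \leq n \delta R = \eps. \qedhere
\]
\end{proof}

Now let $q_1,q_2,\dots$ be independent uniformly random points of $\T$. Color $x$ red if there is an index $i$ such that
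\[
d(x,q_i) < 1/2 \qquad \text{and} \qquad d(x,q_j) \geq 3/2 \ \text{ for all } j<i,
\]
and color it blue otherwise.

There is never a red $\ell_2$. Indeed, suppose that $d(x,x')=1$ and that $x$ and $x'$ are red, with indices $i \leq i'$. Then $d(x',q_i) < 3/2$, which rules out $i<i'$. But if $i=i'$, then $d(x,x') < 1/2+1/2$, a contradiction.

It remains to avoid blue copies of $K$. Call a point $y$ \emph{safe} if the first term of the sequence to land in $B(y,7/4)$ lands in $B(y,1/4)$. By the triangle inequality, every point at distance at most $1/4$ from a safe point is red. Take $K'$ from Lemma~\ref{lem:sep} and $\F$ from Lemma~\ref{lem:net} with $\eps=1/4$. It is enough to find a sequence for which $f(K')$ contains a safe point for every $f \in \F$. For then, given any copy $g(K)$, we choose $f$ as in Lemma~\ref{lem:net} and $k \in K'$ with $f(k)$ safe, and conclude that $g(k)$ is red.

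Fix $f \in \F$. The balls $B(y,7/4)$ with $y \in f(K')$ are disjoint, and almost surely each of them contains a term. Condition on which of these balls, if any, contains $q_i$, for every $i$. The first terms to land in the various balls are then independent, and each is uniform in its own ball. Hence the points of $f(K')$ are safe independently, each with probability $\big(\frac{1/4}{7/4}\big)^n = 7^{-n}$, and the probability that none is safe is
\[
(1-7^{-n})^{|K'|} \leq e^{-|K|/56^n}.
\]
Since $12n \leq 16^n \leq R^{4n}$, we have $|\F| \leq (12nR^2)^{2n^2} \leq R^{12n^3}$. By the union bound, the required sequence exists whenever
\[
|K| > 12n^3 \, 56^n \ln R.
\]
As $12n^3 \leq 12^n$ and $12 \cdot 56 < 10^4$, this follows from $|K| > 10^{4n}\log R$. \qed

\section{Concluding remarks} \label{sec:conc}

The base $56$ arises from using a margin as wide as $1/4$ and from discarding most of $K$ to gain independence. With a narrower margin, and an induction in place of independence, the same coloring gives the bound $(3+o(1))^n\log R$ announced in the introduction.

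\begin{theorem} \label{thm:three}
Let $R>2$ and let $K \subset \E^n$ be $1$-separated, with diameter at most $R-1$. If $|K| > 144\, n^3 \, 3^n \ln(4nR)$, then $\E^n \notarrow (\ell_2,K)$.
\end{theorem}

\begin{proof}
Put $\eps = 1/(4n)$, $r = 1/2-\eps$ and $s = 3/2+\eps$, and note that
\[
(2s)^n \leq (s/r)^n = 3^n \Big(1+\frac{1}{6n}\Big)^n \Big(1-\frac{1}{2n}\Big)^{-n} \leq 2e^{1/6} \, 3^n \leq 3^{n+1}.
\]
Use the coloring of Section~\ref{sec:proof}, but now call $y$ safe if the first term to land in $B(y,s)$ lands in $B(y,r)$. Every point at distance at most $\eps$ from a safe point is red. Let $v$ be the volume of the unit ball in $\E^n$ and set $M = 18n\,3^n$.

We first check, by a standard cap-packing argument, that a $1$-separated set has at most $M$ points in a ball of radius $s$. We may work in $\E^n$, with the ball centered at the origin. Send each of these points $y$ to the unit vector $s^{-1}\big(y,\sqrt{s^2-|y|^2}\big) \in \E^{n+1}$. The resulting vectors are $1/s$-separated, so they make angles of at least $2\theta$, where $\sin\theta = 1/(2s) \leq 1/3$. The cones about them with apex $0$, half-angle $\theta$ and height $\cos\theta$ have disjoint interiors, and each has volume $v \sin^n\theta \cos\theta/(n+1)$. They lie in the unit ball of $\E^{n+1}$, whose volume is at most $2v$. So there are at most $3(n+1)(2s)^n \leq M$ of them.

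Let $a = 1/(2M)$. We claim that, for every $1$-separated $Y \subset \T$, the probability $p(Y)$ that no point of $Y$ is safe is at most $e^{-a|Y|}$. We use induction on $|Y|$, the empty set being trivial. Define
\[
\Omega = \bigcup_{y \in Y} B(y,s), \qquad G = \bigcup_{y \in Y} B(y,r), \qquad m(q) = |Y \cap B(q,s)|.
\]
The first term $q$ to land in $\Omega$ is uniform in $\Omega$, and the terms after it form a fresh random sequence, independent of $q$. If $q \in G$, then some point of $Y$ is safe. In any case, $m(q) \geq 1$ and the safety of the points of $Y \setminus B(q,s)$ is decided by the fresh sequence alone. By induction, therefore,
\[
p(Y) \leq \frac{e^{-a|Y|}}{\vol \Omega} \int_{\Omega \setminus G} e^{a m(q)} \, dq.
\]
Since $m(q) \leq M$, we have $1 \leq e^{am(q)} \leq 1+2am(q)$. Moreover, $\int_\Omega m(q)\,dq = |Y|vs^n$, while $\vol G = |Y|vr^n$ because the balls forming $G$ are disjoint. Thus
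\[
\int_{\Omega \setminus G} e^{am(q)}\,dq \leq \vol\Omega + |Y|\,v\,(2as^n - r^n) \leq \vol\Omega,
\]
where the last step uses $(s/r)^n \leq M$. This proves the claim.

Finally, Lemma~\ref{lem:net} gives a set $\F$ of size at most $(4nR)^{4n^2}$, and our hypothesis says exactly that $(4nR)^{4n^2} e^{-a|K|} < 1$. So there is a sequence for which every $f(K)$ with $f \in \F$ contains a safe point, and then every copy of $K$ contains a red point.
\end{proof}

Szlam's argument~\cite{Sz} puts the base $3$ in context. If a coloring shows that $\E^n \notarrow (\ell_2,K)$, then the translates of its red set by the vectors $-k$ with $k \in K$ cover $\E^n$, so the chromatic number of the unit distance graph satisfies $\chi(\E^n) \leq |K|$. Theorem~\ref{thm:three} with $K = \ell_m$ thus recovers the bound $\chi(\E^n) \leq (3+o(1))^n$ of Larman and Rogers~\cite{LR}. That bound was only recently improved, to $(3\sqrt{3}/2+o(1))^n$, by Hoffman~\cite{Hof} (see also~\cite{Dav}). It would be natural to seek the same improvement in Theorem~\ref{thm:three}.

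Conlon and Fox also asked whether the factor $\log R$ can be removed from Theorem~\ref{thm:main}. We do not settle this. In our argument, the factor enters only through the size of the set $\F$ in Lemma~\ref{lem:net}.

\begin{thebibliography}{99}

\bibitem{CKR} G. Calinescu, H. Karloff and Y. Rabani, Approximation algorithms for the 0-extension problem, \emph{SIAM J. Comput.} \textbf{34} (2005), 358--372.

\bibitem{CF} D. Conlon and J. Fox, Lines in Euclidean Ramsey theory, \emph{Discrete Comput. Geom.} \textbf{61} (2019), 218--225.

\bibitem{CMXZ} G. Currier, P. Mody, Z. Xie and J. Zhang, Improved bounds for lines and $1$-separated sets in Euclidean Ramsey theory, arXiv:2606.17194.

\bibitem{Dav} J. Davies, Colouring Euclidean spaces, arXiv:2612.00608.

\bibitem{EGMRSS} P. Erd\H{o}s, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer and E. G. Straus, Euclidean Ramsey theorems II, in \emph{Infinite and finite sets (Keszthely, 1973)}, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 529--557.

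\bibitem{FW} P. Frankl and R. M. Wilson, Intersection theorems with geometric consequences, \emph{Combinatorica} \textbf{1} (1981), 357--368.

\bibitem{HHL} R. Hoff, G. Hu and Y. Liu, Euclidean Ramsey theory for lines and finite configurations, arXiv:2611.14131.

\bibitem{Hof} I. Hoffman, An upper bound of $(3\sqrt{3}/2+o(1))^d$ for the chromatic number of Euclidean space, preprint, 2026, doi:10.5281/zenodo.22838283.

\bibitem{LR} D. G. Larman and C. A. Rogers, The realization of distances within sets in Euclidean space, \emph{Mathematika} \textbf{19} (1972), 1--24.

\bibitem{MN} M. Mendel and A. Naor, Ramsey partitions and proximity data structures, \emph{J. Eur. Math. Soc.} \textbf{9} (2007), 253--275.

\bibitem{NT} A. Naor and T. Tao, Scale-oblivious metric fragmentation and the nonlinear Dvoretzky theorem, \emph{Israel J. Math.} \textbf{192} (2012), 489--504.

\bibitem{Pro} R. Prosanov, A new proof of the Larman--Rogers upper bound for the chromatic number of the Euclidean space, \emph{Discrete Appl. Math.} \textbf{276} (2020), 115--120.

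\bibitem{Sz} A. D. Szlam, Monochromatic translates of configurations in the plane, \emph{J. Combin. Theory Ser. A} \textbf{93} (2001), 173--176.

\bibitem{Tsat} S. Tsaturian, A Euclidean Ramsey result in the plane, \emph{Electron. J. Combin.} \textbf{24} (2017), Paper 4.35.

\end{thebibliography}

\end{document}
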